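\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\arc}[2]{{#1}\mathord{\to}{#2}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}

\title{Quadratic Lower Bounds for Unrestricted Electrical Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\Omega(n^2)$ electrical transformations are needed in the worst case to reduce an electrically reducible $n$-vertex graph to a single vertex. There are no terminals, and every transformation is allowed, whether or not it respects an embedding. Chang, Cossarini, and Erickson [SoCG 2019] proved an $\Omega(n^2)$ bound for \emph{facial} transformations with terminals, and an $\Omega(n^{3/2})$ bound for \emph{planar} transformations without terminals. Our graphs have maximum degree four, bounded pathwidth, and a drawing with two crossings. The same argument gives the quadratic lower bound on the torus that those authors asked for. We also show that every graph built from single-crossing graphs by clique-sums of order at most three can be reduced with $O(n^2)$ transformations. This class contains our reducible examples, so its worst case is $\Theta(n^2)$.
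\end{abstract}

\section{Introduction}

Six local rules are traditionally used to simplify a resistor network:
\begin{itemize}\itemsep0pt
\item \emph{Leaf contraction} removes a vertex of degree $1$ together with its edge.
\item \emph{Loop deletion} removes a loop.
\item \emph{Series reduction} merges the two edges at a vertex of degree $2$.
\item \emph{Parallel reduction} merges two edges with the same ends.
\item \emph{$\arc Y\Delta$} replaces a vertex of degree $3$ by a triangle on its neighbors.
\item \emph{$\arc\Delta Y$} replaces the edges of a triangle by a new vertex of degree $3$.
\end{itemize}
An \EMPH{electrical transformation} is one of these operations or its inverse. A graph is \EMPH{reducible} if such transformations can remove all its edges; a connected graph then ends as a single vertex. Planar graphs are reducible~\cite{steinitz}, and they can be reduced to an edge between any two prescribed \emph{terminals}~\cite{epifanov,truemper,fp}. Other reducible families include graphs with no $K_5$ minor, graphs with no $K_{3,3}$ minor~\cite{gitler}, and graphs that can be drawn with one crossing~\cite{acgp}. The whole class is minor-closed~\cite{truemper}, with billions of forbidden minors~\cite{yu}.

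We study how long a reduction must be. The closest earlier work is by Chang, Cossarini, and Erickson~\cite{cce}, who built on lower bounds for tightening curves~\cite{ce,local}. They proved that reducing a two-terminal plane graph as much as possible can take $\Omega(n^2)$ transformations if every deleted cycle must be a face. They also proved that reducing a planar graph without terminals can take $\Omega(n^{3/2})$ transformations if planarity must be preserved. Their quadratic bound depends on the restriction to faces: Aranguri, Chang, and Fridman~\cite{acf} later showed that without it, $O(n^{3/2})$ transformations suffice for two-terminal planar graphs. Polynomial upper bounds for facial transformations on surfaces are due to Chang and de Mesmay~\cite{cm}. Chang, Cossarini, and Erickson asked for a quadratic lower bound for crossing-free transformations on surfaces of positive genus. They also asked for a superlinear lower bound for arbitrary transformations on any family of reducible graphs.

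We answer both questions with a quadratic bound. In Section~\ref{S:lower} we describe a graph $G_n$ with $8n+3$ vertices, maximum degree $4$, pathwidth at most $7$, and a drawing with two crossings. \emph{This graph is reducible, but every reduction uses at least $(n-6)^2/2$ transformations} (Corollary~\ref{C:main}). Two crossings are the fewest possible for a quadratic bound. Indeed, if a graph has only one crossing, we can set aside a crossed edge, treat its ends as terminals, and apply~\cite{acf}. A variant of $G_n$ embeds in the torus and needs $\Omega(n^2)$ transformations to be reduced as much as possible (Corollary~\ref{C:torus}).

The proof does not pass through homotopy moves. Our graphs are long cylinders of circumference four that narrow to circumference three at one place. In Section~\ref{S:tubes} we group the four-vertex cuts of such a cylinder into \emph{bands}, and give each band a \emph{height} that measures its distance from the narrow place. Bands of large height can neither vanish nor merge, and a transformation lowers at most one of them, by at most one. Initially the heights add up to $\Omega(n^2)$.

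In Section~\ref{S:upper} we prove a matching upper bound for all clique-sums, of order at most three, of graphs with at most one crossing. This class contains $G_n$ and the three non-planar families mentioned above. We do not prove a quadratic upper bound for \emph{all} reducible graphs.

\section{Background}

\subsection{Transformations and minors}

Graphs may have loops and parallel edges, and we ignore isolated vertices. In an embedded graph, a transformation is \EMPH{facial} if the cycle it deletes, if any, bounds a face. It is \EMPH{crossing-free} if the result still embeds in the same surface. Unless we say otherwise, transformations are arbitrary.

An \EMPH{exchange} is a $\arc Y\Delta$ or $\arc\Delta Y$ transformation, and its three outer vertices are distinct. Nothing is gained by letting them coincide. In that case the first four operations turn both the $Y$ and the $\Delta$ into the same single edge, or into nothing, so a degenerate exchange is a composition of transformations that are not exchanges. A sequence of transformations is \EMPH{monotone} if it uses only the six listed operations.

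The following lemma is a quantitative form of Truemper's argument that reducibility passes to minors~\cite{truemper}; see also~\cite{nw,ce,cce}. Appendix~\ref{S:minor} contains a proof.

\begin{lemma}\label{L:minor}
Suppose a sequence of transformations with $N$ exchanges takes $G$ to $G'$. Then every minor of $G$ can be taken to a minor of $G'$ by a monotone sequence with at most $N$ exchanges.
\end{lemma}

Let $X(G)$ be the least number of exchanges in a sequence that removes all edges of $G$, or $\infty$ if there is no such sequence. By Lemma~\ref{L:minor}, $X(H)\le X(G)$ for every minor $H$ of $G$. Applying the lemma to $G$ itself shows that a shortest reduction of $G$ has length between $X(G)$ and $X(G)+|E(G)|$.

\subsection{Medial tangles and local moves}

Let $H$ be a graph embedded in a disk or an annulus, touching the boundary only at vertices. Its \EMPH{medial tangle} is the usual system of arcs and closed curves with one crossing on each edge of $H$. The faces of the tangle are alternately black and white, and the black faces correspond to the vertices of $H$. Each contact of a vertex with the boundary contributes two ends of arcs.

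Three moves apply to faces that do not touch the boundary. A $\arc10$ move removes a monogon, a $\arc21$ move contracts a bigon to one crossing, and a $\arc33$ move inverts a triangle. These moves correspond to facial transformations of $H$ that delete no boundary vertex~\cite{cgv,cce}. Only $\arc33$ moves give exchanges.

\section{Tubes}\label{S:tubes}

A \EMPH{tube} $Q$ is a cell decomposition of the closed annulus with the following properties. Its vertices, called \EMPH{nodes}, are black or white. Its edges, called \EMPH{links}, join nodes of different colors. Its faces, called \EMPH{quads}, are bounded by closed walks of length $4$. Its inner boundary is a $6$-cycle and its outer boundary is an $8$-cycle.

The graph $G(Q)$ has the black nodes as vertices, and one edge in each quad joining the two black corners. Thus $Q$ is the vertex-face incidence graph of $G(Q)$. The black boundary nodes are the three inner and four outer \EMPH{terminals}. By Euler's formula,
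\begin{equation}\label{E:euler}
|E(G(Q))| \;=\; \#\text{quads} \;=\; \#\text{nodes}-7 .
\end{equation}

\subsection{Rings, bands, and heights}

Orient the annulus. For a closed walk $W$ along links, let $|W|$ be its length and $\wind(W)$ its winding number. Every such length is even. We call $W$
\begin{itemize}\itemsep0pt
\item a \EMPH{ring} if $\wind(W)=1$ and $|W|\le 8$;
\item a \EMPH{neck} if $\wind(W)=1$ and $|W|\le 6$;
\item \EMPH{short} if $|W|<8\wind(W)$.
\end{itemize}
The \EMPH{height} $h(v)$ of a node $v$ is the least winding number of a short walk through $v$. It is finite, because a walk can travel to the inner boundary, circle it many times, and return. The nodes of height $1$ are exactly the nodes on necks.

Among the nodes that lie on rings, consider the equivalence relation generated by lying on a common ring. Its classes are the \EMPH{bands}. The \EMPH{outer band} is the one that contains the outer boundary. The height $h(K)$ of a band $K$ is the least height of its nodes, and $K$ is \EMPH{high} if $h(K)\ge4$. These definitions also make sense in any connected subgraph of $Q$ that contains both boundaries.

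A tube is \EMPH{admissible} if every neck has length $6$ and meets the inner boundary. It is \EMPH{live} if it is admissible and has a high band.

\begin{lemma}\label{L:basic}
The following hold in every admissible tube.
\begin{enumerate}\itemsep0pt
\item[(a)] Every closed walk satisfies $|W|\ge 6\,|\wind(W)|$. Every neck is a simple cycle. Every ring that meets no neck is a simple $8$-cycle.
\item[(b)] The heights of two nodes on a common ring differ by at most $1$.
\item[(c)] If $Z$ is a ring in a high band, then all nodes on or outside $Z$ have height at least $4$.
\item[(d)] If the tube is live, then its outer band is high.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed walk decomposes into simple cycles and backtracks, each with winding number $0$ or $\pm1$. The cycles with nonzero winding number have length at least $6$, which gives the first two claims of (a). A ring that is not a simple $8$-cycle contains a cycle of winding number $1$ and length at most $6$, which gives the third. The same decomposition shows that every short walk contains a neck, and therefore meets the inner boundary.

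Splicing a ring into a short walk keeps it short and adds $1$ to its winding number. This proves (b).

For (c), a short walk through a node on or outside $Z$ reaches the inner boundary. It therefore meets $Z$, so its winding number is at least $4$.

For (d), let $Z$ be a ring in a high band. If this is not the outer band, then the outer band is connected and disjoint from $Z$. It thus lies outside $Z$, and (c) applies.
\end{proof}

\subsection{Trimming}

We need a standard planar form of Menger's theorem.

\begin{lemma}\label{L:menger}
Let $Z$ and $Z'$ be nested non-contractible simple cycles of $Q$, possibly touching. Suppose every non-contractible closed walk in the closed region between them has length at least $2j$. Then $G(Q)$ has $j$ vertex-disjoint paths from $Z$ to $Z'$ in that region.
\end{lemma}

\begin{proof}
Let $S$ be a set of black nodes that meets all such paths. The links and edges together triangulate the region, and $S$ together with the white nodes separates $Z$ from $Z'$ in this triangulation. These nodes therefore contain a non-contractible simple cycle of the triangulation. Replacing each edge of $G(Q)$ on that cycle by two sides of its quad gives a non-contractible closed walk of length at most $2|S|$. Hence $|S|\ge j$, and Menger's theorem applies.
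\end{proof}

A tube $Q'$ \EMPH{follows} $Q$ if $Q'$ is admissible and the high bands $K$ of $Q$ can be assigned distinct \emph{successor} bands $K'$ of $Q'$ with $h(K')\ge h(K)$. It \EMPH{follows $Q$ with unit loss} if the same holds, except that one band may satisfy only $h(K')\ge h(K)-1$.

A tube is \EMPH{trimmed} if its inner boundary is its only neck, and its outer boundary is the only ring in its outer band.

\begin{lemma}\label{L:trim}
Every live tube $Q$ is followed by a trimmed tube $Q'$, where $G(Q')$ is obtained from $G(Q)$ by deletions and by contracting disjoint paths. These paths join the old terminals on each boundary bijectively to the new ones.
\end{lemma}

\begin{proof}
Suppose $Z$ is a neck other than the inner boundary. It is a simple $6$-cycle, and it avoids all high bands, including the outer band. Discard everything strictly inside $Z$. Because $Z$ meets the inner boundary, it lies inside every ring of every high band, so all those rings survive. Every surviving neck meets the old inner boundary, necessarily at a node of $Z$. The new tube is therefore admissible.

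Suppose instead that $Z$ is a ring of the outer band other than the outer boundary. It is a simple $8$-cycle disjoint from the inner boundary. Discard everything strictly outside $Z$; the new tube is admissible. The ring $Z$ survives. So do the rings of all other high bands, since the outer band lies outside each of them.

In both cases we only removed walks. Thus no height decreased and no two bands merged, while every high band kept a ring. So the new tube follows the old one.

Lemma~\ref{L:menger} supplies the paths in the discarded region. In the first case we use $j=3$ and Lemma~\ref{L:basic}(a). In the second we use $j=4$, since by Lemma~\ref{L:basic}(c) the region contains no neck. Each step removes a quad, so repeating these steps ends in a trimmed tube.
\end{proof}

\begin{lemma}\label{L:rigid}
Let $Q$ be a trimmed live tube. In $G(Q)$, every cycle of length at most $3$ is contractible, every terminal has degree at least $2$, and no edge joins two distinct terminals.
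\end{lemma}

\begin{proof}
An edge $e$ splits the boundary walk of its quad into two walks of length $2$, which we call the \emph{detours} of $e$. They cannot both lie on the same boundary cycle. Indeed, a closed walk of length $4$ in that cycle repeats a link, whereas a boundary link occurs only once as a side of a quad. We show that each of the following configurations would force both detours onto one boundary.

Suppose $e$ lies on a non-contractible cycle of length at most $3$. Replacing every edge of the cycle by a detour gives a neck, which must be the inner boundary. Either detour of $e$ can be used.

Suppose $e$ is the only edge at a terminal of degree $1$. One detour lies on the boundary. Substituting the other gives a ring of the same length that meets this boundary, and hence equals it.

Suppose $e$ joins distinct terminals of the same boundary. Either detour, together with one of the two boundary paths between those terminals, forms a non-contractible closed walk no longer than that boundary. Its winding number is $\pm1$ by Lemma~\ref{L:basic}(a), so again it equals the boundary.

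Finally, suppose an edge joins an outer terminal to an inner terminal. Follow a detour inward, circle the inner boundary three times, and return. This walk has length $22<24$, so the outer terminal has height at most $3$, contrary to Lemma~\ref{L:basic}(d).
\end{proof}

\subsection{The effect of one transformation}

The next proof reroutes closed walks around a transformation. The same idea shows that facial transformations preserve face-width~\cite{rv} and annular depth~\cite{cce}. The additional observation here is that all rings through a new node belong to a single old band.

\begin{lemma}\label{L:step}
Let $Q$ be a trimmed live tube. Apply one of the six operations to $G(Q)$, either at a cycle or at a non-terminal vertex. Then the result contains $G(Q')$ as a subgraph, for some tube $Q'$ with the same terminals. If the operation is an exchange, then $Q'$ follows $Q$ with unit loss; otherwise $Q'$ follows $Q$.
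\end{lemma}

\begin{proof}
The operation acts on a loopless vertex of degree $k$, or on a cycle of length $k$, where $k\le3$. We define an open disk $D$ bounded by a closed walk $x_1y_1\cdots x_ky_k$, whose nodes need not be distinct.
\begin{itemize}\itemsep0pt
\item For a vertex, $D$ consists of the vertex, its links, and its $k$ quads. The $x_i$ are its white neighbors.
\item A cycle is contractible by Lemma~\ref{L:rigid}. Here $D$ consists of its interior and the quads of its $k$ edges. The $x_i$ are the vertices of the cycle.
\end{itemize}
In both cases, the links in $D$ reach the boundary of $D$ only at the corners $x_i$.

Delete all nodes and links in $D$. If $k=1$, also identify the two sides of the resulting bigon. These sides are different links, since otherwise $D$ would close up to a sphere. Call the resulting graph of nodes and links $R$; we regard it as a subgraph of $Q$. If $k\le2$, then $R$ is already a tube $Q'$. If $k=3$, we obtain $Q'$ by adding a node $o$ in $D$, linked to the corners $y_1,y_2,y_3$. In every case $G(Q')$ is the result of the operation, with anything enclosed by the cycle deleted.

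\smallskip\noindent\emph{From $Q$ to $R$.}
A passage through $D$ from $x_i$ to $x_j$ has length at least $2$. Because $k\le3$, it is homotopic to a walk of length at most $2$ along the boundary of $D$. Thus every ring of $Q$ can be rerouted to a ring of $R$ that shares a node with it. No height decreases in a subgraph. So every high band of $Q$ contains a band of $R$ of at least the same height. The inner boundary is still the only neck. This completes the proof for $k\le2$.

\smallskip\noindent\emph{From $R$ to $Q'$.}
Let $k=3$. A passage $y_i\,o\,y_j$ can likewise be rerouted along the boundary of $D$. This does not lengthen the walk, change its winding number, or lose any node other than $o$. Hence every node of $R$ has the same height in $R$ and in $Q'$. Moreover, every neck of $Q'$ reroutes to the inner boundary, so it has length $6$ and meets that boundary. Thus $Q'$ is admissible.

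If no ring through $o$ meets a high band of $R$, then those bands are unchanged in $Q'$. Otherwise, some ring through $o$ meets a high band $K$ of $R$, and Lemma~\ref{L:basic}(b) gives
\[
h(o)\ge h(K)-1\ge3 .
\]
By the same lemma, no ring through $o$ meets a neck. Every ring through $o$ is therefore a simple cycle, and uses two of the three links at $o$. \emph{Any two such rings consequently share a neighbor of $o$.} Their reroutings are pairwise intersecting rings of $R$, so they all lie in $K$.

It follows that the only change to the bands is that $o$ joins $K$. This lowers the height of $K$ by at most $1$.
\end{proof}

\section{Quadratic lower bound}\label{S:lower}

For $n\ge6$, consider the cylindrical grid with vertex set
\[
\bigl\{(x,y)\in\mathbb Z\times\mathbb Z_8 \;:\; |x|\le n,\ x+y\text{ even}\bigr\},
\]
in which $(x,y)$ is adjacent to $(x+1,y\pm1)$. Each value of $x$ gives a \emph{layer} of four vertices. Delete the vertex $(0,0)$, and close the cylinder in one of two ways.
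\begin{itemize}\itemsep0pt
\item To obtain $G_n$, add to each end layer the two edges that join opposite vertices $(x,y)$ and $(x,y+4)$.
\item To obtain $T_n$, identify each vertex $(n,y)$ with $(-n,y)$.
\end{itemize}
The graph $G_n$ has $8n+3$ vertices, $16n$ edges, and maximum degree $4$. It can be drawn on the sphere with one crossing at each end, and pairs of consecutive layers form a path decomposition of width $7$. The graph $T_n$ has $8n-1$ vertices and $16n-4$ edges, and it is embedded in the torus.

\begin{theorem}\label{T:lower}
Any sequence of electrical transformations that starts with $G_n$ or $T_n$ and contains $N$ exchanges leaves at least $16\bigl(n-6-\sqrt{2N}\bigr)$ edges.
\end{theorem}

\subsection{Assemblies}

An \EMPH{assembly} of two tubes $Q_1$ and $Q_2$ is a graph built as follows. Identify the inner terminals of $G(Q_1)$ and $G(Q_2)$ by any bijection. Then either identify their outer terminals by any bijection, or add for each tube two new vertices, each adjacent to its four outer terminals.

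An assembly is an ordinary graph, in which no vertex is protected from deletion. The next lemma shows that the terminals are nevertheless safe.

\begin{lemma}\label{L:assembly}
In an assembly of two trimmed live tubes, each applicable operation among the six acts on a cycle or a non-terminal vertex of a single graph $G(Q_i)$.
\end{lemma}

\begin{proof}
The \emph{pieces} of the assembly are the two graphs $G(Q_i)$ and, if present, two copies of $K_{2,4}$. Each terminal belongs to two pieces, and by Lemma~\ref{L:rigid} it has degree at least $2$ in each. So all terminals and new vertices have degree at least $4$.

A cycle that uses edges of different pieces splits into at least two paths between distinct terminals. Each path has length at least $2$, again by Lemma~\ref{L:rigid}. Thus every cycle of length at most $3$ lies in one piece, and that piece is not $K_{2,4}$.
\end{proof}

\subsection{The initial heights}

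For $r\ge5$, take the square grid on $\{0,\dots,r\}\times\mathbb Z_8$, and color $(x,y)$ black when $x+y$ is even. Collapse the two quads at $(0,0)$, so that this node disappears and $(0,1)$, $(1,0)$, $(0,-1)$ become one white node $*$. The neighbors of $*$ are $(0,\pm2)$, $(1,\pm1)$, and $(2,0)$. The result is a tube $Q^r$ with inner boundary $*,(0,2),(0,3),\dots,(0,6)$.

The graph $T_n$ is an assembly of two copies of $Q^n$. Contracting the four added edges of $G_n$ gives an assembly of two copies of $Q^{n-1}$.

\begin{lemma}\label{L:initial}
The tube $Q^r$ is admissible. For $5\le x\le r$, the circle $\{x\}\times\mathbb Z_8$ is a band of height at least $x-1$.
\end{lemma}

\begin{proof}
A link not incident to $*$ changes either $x$ or $y$ by one; call it an $x$-link or a $y$-link. Give $*$ the coordinate $y=0$, so that each link at $*$ changes $y$ by at most two.

A simple cycle of winding number $1$ either avoids $*$ and has at least eight $y$-links, or has two links at $*$ and at least four $y$-links. So every neck has length $6$ and passes through $*$, which proves admissibility. Summing over the cycles of a decomposition, every closed walk $W$ that traverses $t$ $x$-links satisfies
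\[
|W|\ge 6\wind(W)+t .
\]
If $W$ visits both $*$ and circle $x$, then $t\ge2(x-2)$. Every short walk contains a neck, so a short walk through circle $x$ satisfies $2\wind(W)>2(x-2)$. This proves the bound on heights.

The same inequality shows that no ring visits both $*$ and a circle $x\ge5$. A ring that avoids $*$ consists of eight $y$-links, and is therefore one of the circles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $G'$ be the final graph. We may assume that $\sqrt{2N}<n-6$.

We maintain an assembly $A$ of two live tubes and a budget $b$, such that some monotone sequence with at most $b$ exchanges takes $A$ to a minor of $G'$. By Lemma~\ref{L:minor}, this property passes to minors of $A$, and it holds for the initial assembly with $b=N$. In each tube we track the bands $x=5,\dots,n-1$ through their successors. We abandon a band when it stops being high.

In each round, we first trim both tubes. By Lemma~\ref{L:trim}, the new assembly is a minor of the old one. If it is a minor of $G'$, we stop. Otherwise, we apply the first operation of a suitable monotone sequence, and decrease $b$ if that operation is an exchange. By Lemmas~\ref{L:assembly} and~\ref{L:step}, the result contains another assembly, which we take as $A$. The quantity $|E(A)|+b$ decreases in each such round, so the process ends.

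Only exchanges lower the tracked bands, and each exchange lowers at most one band by one. By Lemma~\ref{L:initial}, band $x$ must be lowered at least $x-4$ times before it is abandoned. Abandoning $j$ bands of one tube therefore takes at least $1+2+\dots+j$ exchanges, so $j\le\sqrt{2N}$. In particular, both tubes remain live throughout.

At the end, each tube has at least $n-5-\sqrt{2N}$ high bands. These bands are disjoint and have at least eight nodes each. By~\eqref{E:euler}, each tube contributes at least $8(n-6-\sqrt{2N})$ edges to a minor of $G'$.
\end{proof}

\subsection{Graphs on the torus}

To apply Theorem~\ref{T:lower} to $T_n$, we show that linearly many of its edges can be removed.

\begin{lemma}\label{L:torus}
Facial transformations take $T_n$ to a graph with $14n-2$ edges.
\end{lemma}

\begin{proof}
The medial tangle of $G(Q^n)$ has six arcs that run straight across the annulus, and $n-1$ closed curves on which $x$ is constant. It has one further arc, which runs inward across the closed curves, goes around the annulus across the six arcs, and returns. After an isotopy, all arcs are monotone in $x$, except for a single minimum on the last arc.

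Slide the nearest closed curve toward this minimum, using one $\arc33$ move for each crossing it passes, until it cuts off an empty bigon there. A $\arc21$ move now merges the closed curve into the last arc, as an additional loop around the annulus. Tilt that loop so that the arc again has a single minimum, and repeat.

Each closed curve lets us remove one crossing. Doing this in both halves of $T_n$ removes $2(n-1)$ edges.
\end{proof}

\begin{corollary}\label{C:torus}
Reducing an $n$-vertex graph on the torus to the fewest possible edges requires $\Omega(n^2)$ transformations in the worst case. This holds for facial, for crossing-free, and for arbitrary transformations.
\end{corollary}

\begin{proof}
In each model, Lemma~\ref{L:torus} shows that the process must take $T_n$ to a graph with at most $14n-2$ edges. Theorem~\ref{T:lower} then gives $\sqrt{2N}\ge(n-47)/8$.
\end{proof}

\section{Sums of single-crossing graphs}\label{S:upper}

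A \EMPH{single-crossing graph} is a simple graph that can be drawn on the sphere with at most one crossing. We may assume that the two crossed edges have four distinct ends, since otherwise the crossing can be removed. Let $\mathcal S$ be the class of graphs obtained by repeatedly gluing on single-crossing graphs along cliques of at most three vertices, and finally deleting edges.

By the theorems of Wagner~\cite{wagner} and Hall~\cite{hall}, $\mathcal S$ contains all simple graphs with no $K_5$ minor and all simple graphs with no $K_{3,3}$ minor. It also contains $G_n$, because each half of $G_n$, with a triangle added on layer $0$, is a single-crossing graph.

\begin{theorem}\label{T:upper}
Every $n$-vertex graph in $\mathcal S$ can be reduced with $O(n^2)$ electrical transformations.
\end{theorem}

We replace a crossing by a copy of $K_5$, and then feed the surrounding edges into that copy one at a time.

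\subsection{Absorbing edges}

\begin{lemma}\label{L:absorb}
Suppose a graph contains a copy of $K_5$ on vertices $z,p,q,r,s$, and $z$ has no other edges.
\begin{enumerate}\itemsep0pt
\item[(a)] If $p$ has exactly one other edge $pp'$, with $p'$ outside the copy, then $pp'$ can be contracted by a sequence of transformations with $12$ exchanges.
\item[(b)] If $p$ has no other edge, then $z$ and $p$ can be deleted by a sequence with $7$ exchanges.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\arc\Delta Y$ to $zpq$, then apply $\arc Y\Delta$ at $z$, and give the new vertex the name $z$. The net effect is to replace the edge $pq$ by a second edge $rs$. In the same way, replace $pr$ by $qs$ and $ps$ by $qr$.

In case (a), $p$ now has degree $2$. Apply a series reduction at $p$, and reverse the three replacements with $p'$ in place of $p$. In case (b), $p$ is now a leaf. Remove it, apply $\arc Y\Delta$ at $z$, and merge parallel edges.
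\end{proof}

\subsection{Pockets}

Consider a medial tangle in a disk or an annulus. A \EMPH{pocket} is a closed disk whose boundary is one of the following:
\begin{itemize}\itemsep0pt
\item a simple closed path in the tangle that turns at no more than two crossings; or
\item a segment of the outer boundary, called the \EMPH{base}, together with a simple path in the tangle that turns at no more than one crossing.
\end{itemize}
The turns and the base are the \emph{corners} of the pocket, and the paths between corners are its \emph{sides}.

The following is Steinitz's method for emptying a bigon~\cite{steinitz}. Its use at the boundary comes from the theory of circular planar networks~\cite{cgv,cim}.

\begin{lemma}\label{L:empty}
If a tangle with $m$ crossings has a pocket, then at most $m$ moves of type $\arc33$ create a pocket that is a face. If the given pocket has no base, neither does this face.
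\end{lemma}

\begin{proof}
Choose a minimal pocket $D$ inside the given one. A \emph{strand} is a maximal piece of a curve running through the interior of $D$. By minimality, no strand is closed, meets itself, or has both ends on the base, and no two strands cross twice.

Each strand thus divides $D$ into two disks. Neither is a pocket, so each has at least three corners. An end of the strand adds two to the total number of corners if it lies in the interior of a side, and at most one if it lies on a corner. Hence, if there is any strand, then $D$ has two corners and every strand joins the interiors of its two sides.

Steinitz's lemma states that in this situation, if two strands cross, then some interior crossing forms an empty triangle with one side; see also~\cite[Section~2.1]{cm}. We use such triangles to move the interior crossings out one at a time. The strands are then disjoint, and we move them one at a time across a corner that is not the base.
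\end{proof}

\begin{lemma}\label{L:pocket}
If an arc of an annular tangle has both ends on the outer boundary, then the tangle has a pocket.
\end{lemma}

\begin{proof}
Any simple path with both ends on the outer boundary cuts off a disk. So we may assume that the arc $\gamma$, parametrized by $[0,1]$, is not simple. We may also assume that every simple loop of $\gamma$ is non-contractible, since otherwise it bounds a pocket.

Let $t$ be the first time at which $\gamma$ revisits a point. Let $u\ge t$ be the last time at which $\gamma(u)\in\gamma[0,t]$, and choose $s<t$ with $\gamma(s)=\gamma(u)$.

The sets $\gamma[0,t]$ and $\gamma(u,1]$ are disjoint and connected, and both meet the outer boundary. They cannot both contain a non-contractible loop, because the outer of the two loops would separate the other from that boundary. The first set contains such a loop, so $\gamma[u,1]$ is simple. Then $\gamma[0,s]$ followed by $\gamma[u,1]$ is a simple path with one turn, and it cuts off a pocket.
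\end{proof}

\subsection{Removing one summand}

\begin{lemma}\label{L:disk}
Let $H$ be an $m$-edge graph embedded in a disk, with at most four boundary vertices. Attach $H$ to another graph by identifying each boundary vertex with one of three vertices $a,b,c$. Then all other vertices of $H$ can be eliminated using $O(m^2)$ exchanges, leaving of $H$ only edges among $a,b,c$.
\end{lemma}

\begin{proof}
While the medial tangle has a pocket without a base, apply Lemma~\ref{L:empty}, followed by a $\arc10$ or $\arc21$ move. Contractible curves without crossings represent isolated vertices and are discarded. After $O(m^2)$ moves, the tangle consists of at most four simple arcs, any two of which cross at most once. So $H$ has at most six edges.

Now make the identifications. Repeatedly remove loops, parallel edges, and vertices of degree at most $3$ other than $a,b,c$. This never adds to the number of edges. If a vertex other than $a,b,c$ remained, it would have four distinct neighbors, so a second such vertex would remain too. Together they would need at least seven edges.
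\end{proof}

\begin{lemma}\label{L:summand}
Let $G=G_0\cup P$, where $P$ is a single-crossing graph with $m$ edges, and $G_0\cap P$ is a clique on at most three vertices. Then $X(G)\le X(G_0)+O(m^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:minor}, we may replace the graph at any time by one that contains it as a minor. So we may extend the shared clique to a triangle $abc$ of $P$, without adding a crossing. If the clique is a crossed edge $ab$, we take $c$ to be an end of the edge crossing it; otherwise we add new vertices beside the clique as needed.

It now suffices to eliminate the vertices of $P$ other than $a,b,c$. Whatever then remains outside $G_0$ can be removed without exchanges. Set aside the three edges of the triangle.

Suppose one of these edges, say $ab$, is crossed. Cutting the sphere along the path $acb$ places the rest of $P$ in a disk with four boundary vertices, two of which are copies of $c$. Lemma~\ref{L:disk} applies.

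Otherwise the triangle divides the sphere into two disks, and Lemma~\ref{L:disk} handles each disk that has no crossing. In the remaining disk, subdivide each crossed edge once on either side of the crossing. Call the four new vertices \emph{ports}. Add a vertex $z$, and complete $z$ and the ports to a copy of $K_5$. The rest of this part of $P$ is a graph $H$ embedded in an annulus, with the ports on the outer boundary and $a,b,c$ on the inner boundary.

We maintain this description while removing edges of $H$. The four ports remain distinct, although a port may come to coincide with one of $a,b,c$; its black face then touches both boundaries. The medial tangle always has eight outer ends and six inner ends, so some arc has both ends on the outer boundary. By Lemmas~\ref{L:pocket} and~\ref{L:empty}, $O(m)$ exchanges create a pocket that is a face. Ignoring isolated interior vertices, there are three cases.
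\begin{itemize}
\item The face has no base. A $\arc10$ or $\arc21$ move removes an edge.
\item The face has a base and one crossing, which represents an edge $e$. If $e$ joins two ports, which always happens when the face is white, we merge it with the parallel edge of $K_5$. Otherwise the face is a port $p\notin\{a,b,c\}$ whose only edge in $H$ is $e$. We contract $e$ by Lemma~\ref{L:absorb}(a).
\item The face has a base and no crossing. It is not white, since then two ports would coincide. So it is a port $p\notin\{a,b,c\}$ with no edge in $H$. Lemma~\ref{L:absorb}(b) turns $K_5$ into a triangle on the other three ports.
\end{itemize}
The first two cases remove an edge of $H$, so the third occurs within $O(m)$ rounds. We then cap the outer boundary with a disk and draw the triangle in it. No crossing remains, and Lemma~\ref{L:disk} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
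By Lemma~\ref{L:minor}, we may assume that no edges were deleted in the construction. We may also assume that the $i$th summand introduces $n_i\ge1$ new vertices, so that it has $O(n_i)$ edges. Applying Lemma~\ref{L:summand} to the summands in reverse order gives $X(G)=O(\sum_i n_i^2)=O(n^2)$. A monotone reduction uses only $O(n)$ further transformations.
\end{proof}

Theorems~\ref{T:lower} and~\ref{T:upper} together give our main result.

\begin{corollary}\label{C:main}
The graph $G_n$ can be reduced to a single vertex, and every such reduction uses at least $(n-6)^2/2$ exchanges. Thus reducible $n$-vertex graphs require $\Omega(n^2)$ arbitrary electrical transformations in the worst case, and the worst case over $\mathcal S$ is $\Theta(n^2)$.
\end{corollary}

\section{Open problems}

The main remaining question is whether $O(n^2)$ transformations suffice for every reducible simple graph with $n$ vertices. Our upper bound uses a drawing of each summand, and we do not know how to obtain even a polynomial bound without one.

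The graphs $G_n$ embed in the Klein bottle and in the double torus, so the quadratic bound for complete reduction holds on those surfaces and on every closed surface of negative Euler characteristic. On the torus, our bound concerns reduction to the fewest possible edges, and we do not claim that $T_n$ is reducible. Can every \emph{reducible} toroidal graph be reduced with $O(n^{3/2})$ transformations?

\appendix

\section{Proving Lemma~\ref{L:minor}}\label{S:minor}

\begin{proof}
By induction, it suffices to treat a single transformation from $G$ to $G'$. Write the given minor as $H=G/C\setminus D$, where $C$ is a forest. If the transformation adds an edge, then $G$, and hence $H$, is a minor of $G'$. The remaining cases are as follows.

\emph{Loop deletion or leaf contraction.}
If the edge survives in $H$, apply the same operation there. Otherwise $H$ is already a minor of $G'$.

\emph{Parallel reduction.}
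If either edge lies in $D$, then $H$ is a minor of $G'$. Otherwise the two edges leave a loop or a parallel pair in $H$, and we delete one surviving edge.

\emph{Series reduction.}
If either edge lies in $C$, or both lie in $D$, then $H$ is a minor of $G'$. Otherwise their common vertex has degree $1$ or $2$ in $H$, and we contract one surviving edge.

For the two exchanges, observe that deleting an edge of the $\Delta$ gives the same graph as contracting the opposite edge of the $Y$.

\emph{$\arc\Delta Y$.}
If an edge of the triangle lies in $D$, then $H$ is a minor of $G'$ by this observation. If the triangle survives as a $3$-cycle, apply $\arc\Delta Y$ to it. Otherwise two of its vertices are identified in $H$, so its surviving edges include a loop or a parallel pair. Deleting one such edge leads to the first case.

\emph{$\arc Y\Delta$.}
If an edge of the $Y$ lies in $C$, or all three lie in $D$, then $H$ is a minor of $G'$. Otherwise the center survives in $H$. If it has three distinct neighbors, apply $\arc Y\Delta$. If it does not, parallel reductions bring its degree to $1$ or $2$. A leaf contraction or series reduction then contracts an edge of the $Y$, which leads to the first case.

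In every case we used only the six listed operations. We used an exchange only when the given transformation was an exchange, and then only one.
\end{proof}

\end{document}
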